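\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\DeclareMathOperator\ld{ld}
\DeclareMathOperator\hgd{hgd}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\SP{Sp}

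\begin{document}

\title[Local dimension without exceptional primes]{Local and Hilbert--Grunwald dimension without exceptional primes or generic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $K$ a number field. We find a curve $C$ over $K$ and a regular $G$-extension of $K(C)(s)$ that specializes to every $G$-extension of every completion of $K$. This removes the exceptional primes from a theorem of K\"onig and Neftin, and makes its base a ruled surface for every $G$. We also show that any $G$-extension of a rational function field over $K$ has the same local specializations as some $G$-extension of $K(s,t)$. We deduce that the Hilbert--Grunwald dimension is at most $2$ for all metacyclic groups, all nilpotent groups of class two, and many other groups that need not have a generic extension.
\end{abstract}

\maketitle

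\section{Introduction}\label{sec:intro}

The essential dimension of a finite group $G$ over a field $K$ counts the parameters needed to describe the $G$-extensions of all overfields of $K$. Here a {\it $G$-extension} is a Galois \'etale algebra with group $G$, taken up to $G$-equivariant isomorphism. For a number field $K$, K\"onig and Neftin \cite{KN} introduced two analogues that concern only the completions $K_v$.

The {\it local dimension} $\ld_K(G)$ is the least $d$ such that finitely many $G$-extensions $E_i/F_i$, with $F_i$ of transcendence degree $d$ over $K$, specialize to all $G$-extensions of $K_v$ for almost all $v$. The second invariant involves several places at once. A {\it Grunwald problem} prescribes a $G$-extension of $K_v$ for each $v$ in a finite set $S$ of places, and a {\it solution} is a $G$-extension of $K$ with these completions. The extensions $E_i/F_i$ have the {\it Hilbert--Grunwald property outside $T$} if every Grunwald problem with $S\cap T=\emptyset$ has a solution among their $K$-rational specializations. The least $d$ for which this can be achieved with a finite set $T$ is the {\it Hilbert--Grunwald dimension} $\hgd_K(G)$.

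D\`ebes and Ghazi \cite{DG} solved unramified Grunwald problems by specializing regular extensions of $K(t)$. With ramification, two parameters are needed as soon as $G$ has a noncyclic abelian subgroup, see \cite{KLN} and \cite[Theorem B.1]{KN}. The use of a second parameter goes back to K\"onig \cite{Koe}. The main theorem of \cite{KN} states that $\ld_K(G)\le 2$ for all $G$, and that $\hgd_K(G)\le2$, with base field $K(s,t)$, if $G$ has a generic extension over $K$. Both assertions exclude a finite set of primes depending on the construction, and for general $G$ the base field is only known to be finite over $K(s,t)$. The sequel \cite{KN2} determines the groups of local dimension $1$ over fields such as $\mQ$. Grunwald problems away from $|G|$ are now known to have solutions for supersolvable groups \cite{HW} and for solvable groups \cite{Dem}, but these arithmetic methods do not confine the solutions to a family of bounded dimension.

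We improve both assertions of \cite{KN}. Let $\cC_K$ be the smallest class of finite groups that contains
\begin{enumerate}
\item[(a)] the groups with a generic extension over $K$,
\item[(b)] the nilpotent groups of class at most $2$,
\item[(c)] the groups having an abelian normal subgroup with cyclic quotient of prime power order,
\end{enumerate}
and is closed under
\begin{enumerate}
\item[(d)] direct products and permutational wreath products,
\item[(e)] passing from $H$ to $A\rtimes H$, where $A$ is an abelian $\ell$-group for a prime $\ell$, and either $H$ acts through a group of order prime to $\ell$, or $A$ is cyclic and $\ell$ is odd.
\end{enumerate}
This class contains all metacyclic groups, all solvable groups with abelian Sylow subgroups, and all groups of order dividing $\ell^4$, see Lemma \ref{lem:groups}.

\vskip 0.3cm
\noindent{\bf Main Theorem. }{\it Let $K$ be a number field and $G$ a finite group.\\
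(1) There are a geometrically integral curve $C$ over $K$ and a $K$-regular $G$-extension $E/K(C)(s)$ that specializes to every $G$-extension of $K_v$, for every place $v$ of $K$.\\
(2) Let $T$ be a finite set of places. Suppose that, for some $n$, a $G$-extension of $K(t_1,\dots,t_n)$ specializes to every $G$-extension of $K_v$ for all $v\notin T$. Then there is a $K$-regular $G$-extension of $K(s,t)$ with the Hilbert--Grunwald property outside the same set $T$. In particular, $\hgd_K(G)\le 2$.\\
(3) The hypothesis of (2) holds with $T=\emptyset$ if $G$ has a generic extension over $K$. It holds for every $G\in\cC_K$, with $T$ the set of primes dividing $|G|$.}
\vskip 0.3cm

Part (1) includes the wildly ramified extensions. In general the curve $C$ cannot be rational: otherwise weak approximation would make the unramified $\Z/8$-extension of $\mQ_2$ a completion of a $\Z/8$-extension of $\mQ$, contradicting Wang \cite{Wang}. The same example shows that $T$ cannot be empty for all groups in $\cC_K$. The hypothesis of (2) is clearly also necessary. Part (3) covers $\Z/8$ over $\mQ$, and Saltman's groups of class two \cite{Sal84}, which have no generic extension over any number field. It gives $\hgd_K(G)=\ld_K(G)=2$ for all $G\in\cC_K$ with a noncyclic abelian subgroup. We also show that one extension of transcendence degree $2$ over $\mQ$ specializes to all tame $G$-extensions of all $p$-adic fields, for all $p$ (Theorem \ref{thm:uniform}).

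We do not prove $\hgd_K(G)\le 2$ for all $G$. That statement would solve the inverse Galois problem over $K$.

The proofs describe local extensions by {\it germs}, which record the behavior of a cover of a surface along a curve. Realizing germs by approximation at places of $K(t)(s)$ is the method of \cite{KN}, and obtaining Frobenius elements from points on curves is that of \cite{DG,Koe}. We add three ingredients. First, specializing close to a germ excludes no prime (Corollary \ref{cor:germ}). Second, finitely many germs account for the local specializations of any cover at almost all primes (Proposition \ref{prop:finite}). Third, a parameter space can be cut down to a curve without creating bad primes (Lemma \ref{lem:curve}). For (1), the germs are assembled by patching, in a manner modelled on the construction of covers with a prescribed fiber over large fields \cite{CT,MB}. For (3), we twist repeatedly by abelian subgroups, using the flasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. The operations (d) and (e) are suggested by Saltman's results on generic extensions \cite{Sal82}.

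\section{Preparations}\label{sec:prep}

\subsection{Notation and setup}\label{sec:notation}
Throughout, $K$ is a number field and $N=|G|$. A {\it local field} is a finite extension of some $K_v$. It is {\it prime to $G$} if it is archimedean or its residue characteristic does not divide $N$. For a field $L\supseteq K$ with absolute Galois group $G_L$, we identify $G$-extensions of $L$ with $G$-torsors, and with elements of $H^1(L,G)$, that is, homomorphisms $G_L\to G$ up to conjugation. This set is finite if $L$ is local.

A {\it family} is a $G$-torsor $X\to Y$ over a smooth integral $K$-variety. It is {\it rational} if $Y$ is $K$-rational. We put
$$\SP_L(X)=\{X_y : y\in Y(L)\}\subseteq H^1(L,G),$$
and call $X$ {\it complete over $L$} if equality holds. A generic extension is a rational family that is complete over every $L\supseteq K$. For $\rho\in H^1(L,G)$, the twist ${}^\rho X\to Y_L$ is the finite \'etale scheme of isomorphisms between $X$ and the constant torsor $\rho$. The points with fiber $\rho$ form the image of ${}^\rho X(L)$.

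Let $L$ be a local field or a Laurent series field $M((u))$. By the inverse function theorem, $y\mapsto X_y$ is locally constant on $Y(L)$, and every nonempty open subset of $Y(L)$ meets every dense Zariski open subset of $Y$. Hence $\SP_L(X)$ depends only on the generic fiber of $X$, and we may shrink $Y$ freely.

The following lemma is standard, cf.\ \cite[\S4.3]{KN}.

\begin{lem}\label{lem:HG}
Let $X\to Y$ be a family with $Y$ geometrically integral, complete over $K_v$ for all $v$ outside a finite set $T$. Then $X$ is geometrically integral. If $Y$ is rational, then every Grunwald problem outside $T$ has a solution in $\SP_K(X)$ which is a field.
\end{lem}
\begin{proof}
Let $G_0$ be the stabilizer of a geometric component of $X$. Choose a prime $v\notin T$ such that all geometric components are defined over $K_v$. Every element of $\SP_{K_v}(X)$ then has image in a conjugate of $G_0$. The unramified ones show that $G_0$ meets all conjugacy classes, so $G_0=G$ by Jordan's theorem.

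For the second assertion, enlarge the problem by prescribing each conjugacy class as the Frobenius class at an additional prime. Weak approximation on $Y$ gives a solution, and its image is $G$, again by Jordan's theorem.
\end{proof}

\subsection{Tame data}\label{sec:data}
A {\it datum} over a $K$-scheme $W$ is a pair $\delta=(\xi,\iota)$, where $\xi$ is a $G$-torsor over $W$ and $\iota:\mu_N\to\Aut(\xi)$ is a homomorphism of $W$-group schemes. For a unit $a$ on $W$, let $\delta(a)$ be the twist of $\xi$ by the $\mu_N$-torsor of $N$-th roots of $a$. It depends only on $a$ modulo $N$-th powers. Over a field it is the homomorphism
$$\sigma\mapsto \iota\bigl(\sigma(a^{1/N})/a^{1/N}\bigr)\,\xi(\sigma).$$
Since $G_{M((u))}=\hat\Z(1)\rtimes G_M$, every $G$-extension of $M((u))$ equals $\delta(u)$ for some datum $\delta$ over $M$.

Now let $\rho$ be a tame $G$-extension of a nonarchimedean local field $k$. Let $x$ generate the image of inertia, and let $y$ be the image of any Frobenius lift. We call $(x,y)$ a {\it pair for $\rho$}. Let $\xi$ be the unramified homomorphism sending Frobenius to $y$. Then $y$ normalizes $\langle x\rangle$, and
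\begin{equation}\label{eq:pair}
\rho \text{ is the twist of $\xi$ by a cocycle with values in } {}_\xi\langle x\rangle ,
\end{equation}
where the subscript indicates that $G_k$ acts by conjugation through $\xi$. If the Frobenius lift fixes a compatible system of tame roots of a uniformizer $\pi$, then $\rho=\delta(\pi)$ for a datum $\delta=(\xi,\iota)$. For archimedean $k$ we regard all extensions as unramified, and take $x=1$ and $\xi=\rho$.

\begin{lem}\label{lem:component}
Let $\delta=(\xi,\iota)$ be a datum over a smooth variety $W$, let $w\in W(L)$, and put $\rho=\xi_w$. Then ${}^\rho\xi$ has a geometrically integral component $Z_w$ such that $\delta_{w'}\cong\delta_w$ for all $w'$ in the image of $Z_w(L)$.
\end{lem}
\begin{proof}
Let $Z_w$ be the component containing the identity of $\xi_w$. It is smooth and connected and has a rational point, so it is geometrically integral. Over $Z_w$ the torsor $\xi$ is identified with $\xi_w$. Thus $\iota$ becomes a morphism from $Z_w$ to the finite $L$-scheme $\Hom(\mu_N,\Aut(\xi_w))$, and is constant.
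\end{proof}

\subsection{From Laurent series to local fields}

\begin{lem}\label{lem:spread}
Let $R$ be a finitely generated $K$-subalgebra of a field $\Omega$, and let $I$ be a smooth $R[u]$-scheme of finite type with a point over $\Omega((u))$. There is a finitely generated $K$-algebra $R'$ with $R\subseteq R'\subseteq\Omega$ such that, for every $K$-homomorphism from $R'$ to a field $L$:
\begin{enumerate}
\item $I$ has a point over $L((u))$;
\item if $L$ is local, $I$ has an $L$-point with $u=a$, for all sufficiently small $a\in L^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose \'etale coordinates on $I_{\Omega(u)}$ near the given point. By the inverse function theorem we may move the point so that its coordinates lie in $\Omega(u)$. It is then defined over $\Omega(u,\alpha)$, where $\alpha\in\Omega[[u]]$ has a monic minimal polynomial $h\in\Omega[u][X]$. Let $j$ be the $u$-adic order of $h'(\alpha)$, and choose $\alpha_0\in\Omega[u]$ congruent to $\alpha$ modulo $u^{j+2}$. Taylor expansion gives
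$$h(\alpha_0+u^{j+1}X)=u^{2j+1}\bigl(cX+u\,h_1(u,X)\bigr),\qquad c\in\Omega^\times,\quad h_1\in\Omega[u,X].$$
So for some monic $d\in\Omega[u]$ there is an $R[u]$-morphism to $I$ from the open subset $d\ne0$ of the curve $cX+uh_1=0$. Let $R'$ contain $c^{\pm1}$ and the coefficients of $h_1$, of $d$ and of this morphism. After any specialization $R'\to L$, the curve is \'etale over the $u$-line at the origin, and $d\ne0$. The formal and analytic implicit function theorems give (1) and (2).
\end{proof}

A {\it germ} is a pair $(C,\delta)$, where $C$ is a smooth integral curve, closed in an affine space over $K$, and $\delta$ is a datum over $C$. The curve need not be geometrically integral. The germ {\it belongs to} a family $X$ if $\delta(u)\in\SP_{K(C)((u))}(X)$.

\begin{cor}\label{cor:germ}
If $(C,\delta)$ belongs to $X\to Y$, then $\delta_c(a)\in\SP_k(X)$ for all local fields $k$, all $c\in C(k)$ and all $a\in k^\times$.
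\end{cor}
\begin{proof}
The scheme $I$ of isomorphisms between $\delta(u)$ and $X$ is finite \'etale over $C\times\Gm\times Y$, hence smooth over $C\times\mA^1$. Lemma \ref{lem:spread} with $\Omega=K(C)$ gives the assertion for $c$ in a dense open subset of $C$ and $a$ small. Multiplying $a$ by an $N$-th power removes the second restriction. Local constancy of $c\mapsto\delta_c(a)$ removes the first.
\end{proof}

\subsection{Twisting by abelian subgroups}
A lattice $\Lambda$ for a finite group $\Gamma$ is {\it flasque} if $\hat H^{-1}(\Gamma',\Lambda)=0$ for all $\Gamma'\le\Gamma$. A torus is flasque, resp.\ {\it quasi-trivial}, if its character lattice is flasque, resp.\ a permutation lattice. A quasi-trivial torus is open in a vector bundle, and its torsors over fields are trivial. Let $A$ be a finite group of multiplicative type and $\bS'$ a torus, with character groups $\Gamma$-modules. By \cite[Lemma 0.6]{CTS} there are exact sequences
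\begin{equation}\label{eq:flasque}
1\to A\to\bS\to\bP\to1,\qquad 1\to\bS_1\to\bQ\to\bS'\to1,
\end{equation}
dual to sequences of $\Gamma$-modules, with $\bS,\bS_1$ flasque and $\bP,\bQ$ quasi-trivial. By Endo--Miyata \cite{EM}, a flasque lattice for a cyclic group is a direct summand of a permutation lattice. So a flasque torus over a field has trivial $H^1$ if it is split by a cyclic extension.

\begin{lem}\label{lem:twist}
Let $X\to Y$ be a torsor under a linear algebraic $K$-group, with $Y$ smooth and rational. Let $A\subseteq\Aut(X)$ be a finite \'etale commutative subgroup scheme, with character group $\hat A$. There are a smooth rational variety $Y'\to Y$ and a twist $X'$ of $X_{Y'}$ by an $A$-torsor such that:
\begin{enumerate}
\item $X'$ restricts to $X$ along a section $Y\to Y'$;
\item if $y\in Y(k)$ and the image of $G_k$ in $\Aut(\hat A_y)$ has cyclic Sylow $\ell$-subgroups for all primes $\ell$ dividing $|A|$, then every twist of $X_y$ by an $A_y$-torsor is a fiber of $X'$ at a $k$-point.
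\end{enumerate}
\end{lem}
\begin{proof}
Take the first sequence in \eqref{eq:flasque} over $Y$, with $\Gamma$ the image of $\pi_1(Y)$ in $\Aut(\hat A)$. Put $Y'=\bP$, and twist by the $A$-torsor $\bS\to\bP$. The unit section gives (1). Under the hypothesis of (2), restriction and corestriction show that $H^1(k,\bS_y)$ has no $\ell$-torsion for $\ell$ dividing $|A|$. Hence $\bP_y(k)\to H^1(k,A_y)$ is onto.
\end{proof}

We call the passage from $X$ to $X'$ {\it twisting by $A$}. It loses no fibers. The hypothesis of (2) holds when $k$ is a local field prime to $G$, and $A_y$ is unramified and killed by $N$.

\begin{cor}\label{cor:many}
There are finitely many rational families, each having a trivial fiber at a $K$-point, which together specialize to all $G$-extensions of all local fields prime to $G$.
\end{cor}
\begin{proof}
For each $x,y\in G$ with $y$ normalizing $\langle x\rangle$, twist the trivial torsor over $\Spec K$ by $\langle y\rangle$. The result is induced from a $\langle y\rangle$-torsor, so its automorphism group contains a twisted form of $\langle x\rangle$. Twist by this subgroup. By \eqref{eq:pair} and Lemma \ref{lem:twist}, we obtain a family specializing to all $\rho$ with pair $(x,y)$.
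\end{proof}

\section{The constructions and their specializations}\label{sec:construct}

\subsection{Finitely many germs suffice}
For a germ $(C,\delta)$ and a prime $v$, let $C(\cO_v)$ denote the set of $K_v$-points with integral coordinates.

\begin{prop}\label{prop:finite}
For every family $X\to Y$ there are finitely many germs $(C_j,\delta_j)$ belonging to $X$ such that, for almost all $v$, every element of $\SP_{K_v}(X)$ has the form $\delta_{j,c}(a)$ with $c\in C_j(\cO_v)$ and $a\in K_v^\times$.
\end{prop}
\begin{proof}
List the countably many germs belonging to $X$ as $(C_j,\delta_j)$, $j\ge1$. Let $\Phi_r$ be the following statement about a valued field $k\supseteq K$: every element of $\SP_k(X)$ is $\delta_{j,c}(a)$ for some $j\le r$, some integral $c\in C_j(k)$ and some $a\in k^\times$. Isomorphisms of torsors are parametrized by schemes of finite type, so $\Phi_r$ is a first order sentence with constants from $K$. Clearly $\Phi_r$ implies $\Phi_{r+1}$.

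Suppose the proposition is false. Choose distinct primes $v_r$ such that $\Phi_r$ fails in $K_{v_r}$. Then every $\Phi_r$ fails in a nonprincipal ultraproduct of these fields. The residue field $\Omega$ of the ultraproduct contains $K$, is uncountable, and is pseudofinite: $G_\Omega\cong\hat\Z$, and every geometrically integral $\Omega$-variety has a rational point \cite{FJ}. By the Ax--Kochen theorem \cite{AK}, the ultraproduct is elementarily equivalent over $K$ to $\Omega((u))$. So every $\Phi_r$ fails in $\Omega((u))$. The set $H^1(\Omega((u)),G)$ is finite. Hence some $\theta\in\SP_{\Omega((u))}(X)$ is not of the form $\delta_{j,c}(a)$ with $c$ integral, for any $j$.

Write $\theta=\delta_w(u)$, where $\delta=(\xi,\iota)$ is a datum over $W=\Spec R$ for a finitely generated $K$-algebra $R\subseteq\Omega$, and $w\in W(\Omega)$ is the inclusion. Apply Lemma \ref{lem:spread} to the scheme of isomorphisms between $\delta(u)$ and $X$. After enlarging $R$, we get $\delta_{w'}(u)\in\SP_{L((u))}(X)$ for every field $L$ and every $w'\in W(L)$. We may also assume that $W$ is smooth of positive dimension.

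By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, applied over the constant field of $W$, there is a smooth closed integral curve $C\subseteq W$ whose preimage in each geometric component of $\xi$ is irreducible. Taking for $w'$ the generic point of $C$, we see that $(C,\delta|_C)$ belongs to $X$. The preimage of $C$ in the component $Z_w$ of Lemma \ref{lem:component} is geometrically integral, so it has an $\Omega$-point. Hence $\theta=\delta_c(u)$ for some $c\in C(\Omega)$, a contradiction.
\end{proof}

\subsection{Reduction to two variables}

\begin{lem}\label{lem:glue}
Let $(C_j,\delta_j)$ be finitely many germs belonging to a rational family $X\to Y$. There is a rational map $f:\mA^2\dashrightarrow Y$ such that all of them belong to $f^*X$.
\end{lem}
\begin{proof}
We may assume that $Y$ is open in $\mA^n$. Choose finite maps $t:C_j\to\mA^1$, and write $K(C_j)=K(t)(\alpha_j)$, where the $\alpha_j$ have distinct minimal polynomials over $K(t)$. The substitutions $s\mapsto\alpha_j+u$ identify the fields $K(C_j)((u))$ with completions of $K(t)(s)$ at distinct places. Over the $j$-th of these fields, the points of $Y$ with fiber $\delta_j(u)$ form a nonempty open set. By weak approximation, some $f\in Y(K(s,t))$ lies in all these sets.
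\end{proof}

\begin{thm}\label{thm:reduce}
For every rational family $X\to Y$ there is a rational map $f:\mA^2\dashrightarrow Y$ with $\SP_{K_v}(f^*X)=\SP_{K_v}(X)$ for all places $v$ of $K$.
\end{thm}
\begin{proof}
The germs of Proposition \ref{prop:finite} leave out only finitely many pairs $(v,\theta)$ with $\theta\in\SP_{K_v}(X)$. For each such pair, weak approximation gives $y\in Y(K)$ such that $X_y$ has completion $\theta$. The constant datum $(X_y,1)$ over $\mA^1$ is a germ belonging to $X$. Add these germs, and apply Lemma \ref{lem:glue} and Corollary \ref{cor:germ}. This gives the inclusion $\supseteq$, and the other is clear.
\end{proof}

\subsection{Curves without bad primes}
In the next lemma it is essential that $T$ is fixed before the curve is chosen.

\begin{lem}\label{lem:curve}
Let $B$ be a smooth geometrically integral $K$-variety of positive dimension, let $Z\to B$ be a finite \'etale cover with an action of $G$ over $B$, and let $r\ge2$. Every sufficiently large finite set $T$ of places has the following property. Given nonempty open sets $U_{v,1},\dots,U_{v,r}\subseteq B(K_v)$ for $v\in T$, there is a smooth geometrically integral curve $C$ with a morphism to $B$ such that:
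\begin{enumerate}
\item for $v\in T$, the image of $C(K_v)$ meets every $U_{v,i}$;
\item for $v\notin T$ and unramified $\rho:G_{K_v}\to G$, every geometrically integral component of ${}^\rho Z$ has a $K_v$-point above the image of $C(K_v)$.
\end{enumerate}
\end{lem}
\begin{proof}
After shrinking $B$, choose a finite \'etale map $B\to B_0$ onto a principal open subset of $\mA^m$. Add a copy of $B$ to $Z$. Spread out over $\cO=\cO_K[1/n]$, with $n$ so divisible that the covers remain finite \'etale, the geometric components of $Z$ are defined over a finite \'etale extension of $\cO$ and have geometrically irreducible reductions, and all residue characteristics exceed the degree of $Z\to B_0$.

Let $\mP$ be the projective space over $\cO$ of tuples $f=(f_0:\dots:f_m)$ of polynomials in one variable of degree at most $r$. Call a geometric point $f$ of $\mP$ {\it good} if $f_0\ne0$, the functions $f_i/f_0$ define a rational map $\mA^1\dashrightarrow B_0$, and every geometric component of $Z$ has irreducible pullback.

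The good locus is constructible. It is also stable under generization. Indeed, let $f$ be defined over a discrete valuation ring $D$, over which the components of $Z$ are defined, and suppose that its reduction is good. Localizing $D[t]$ at the generic point of the special fiber gives a discrete valuation ring, whose spectrum is mapped to $B_0$ by $f$. The pullback of a component of $Z$ is finite \'etale over this ring with connected special fiber, so its generic fiber is irreducible. The same holds after any finite extension of the fraction field of $D$. Hence the good locus is open. Denote its complement by $\Sigma$.

By Bertini's theorem there is a good $f^\circ\in\mP(K)$ of degree $1$. The multiples $(at+b)f^\circ$ all define the same rational map, so they form a line disjoint from $\Sigma_K$. Therefore $\Sigma_K$ has codimension at least $2$.

Let $T$ contain the archimedean places, the divisors of $n$, the primes at which the reduction of $f^\circ$ is not good, and all primes of norm below a bound determined in the last paragraph. For $v\in T$, let $\mathcal U_v\subseteq\mP(K_v)$ consist of those $f$ such that $f_0(i)\neq0$ and $f(i)$ lies in the image of $U_{v,i}$, for $i=1,\dots,r$. This set is open, and it is nonempty by interpolation.

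We claim that some $f\in\mP(K)$ lies in all $\mathcal U_v$ and has good reduction at every $v\notin T$. The argument is the usual one for avoiding a subset of codimension $2$. Choose a good $P\in\mP(K)$ in all $\mathcal U_v$. Its reduction is good outside $T$ and a finite set $T'$ disjoint from $T$. Choose $Q\in\mP(K)$ with good reduction at the primes of $T'$, such that the line $PQ$ misses $\Sigma_K$. This is possible since the cone over $\Sigma_K$ with vertex $P$ is a proper subvariety. The closure of the line meets $\Sigma$ above finitely many primes $v\notin T$, and at each of them $P$ or $Q$ has good reduction. Weak approximation on the line proves the claim.

Let $C$ be the pullback of $B\to B_0$ along $f$. It is geometrically integral and satisfies (1). In the situation of (2), the given component extends to a finite \'etale cover of $B_0$ over $\cO_v$, since $\rho$ is unramified. Its pullback along the reduction of $f$ is a geometrically irreducible tame cover of an open subset of the line. Its degree and the number of omitted points, and hence its genus, are bounded independently of $f$, $v$ and $\rho$. By Weil's estimate it has a rational point once the norm of $v$ exceeds a bound depending only on $Z\to B_0$ and $r$. Hensel's lemma gives (2).
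\end{proof}

\section{Proof of the main theorem and further consequences}\label{sec:proof}

\subsection{Proof of part (2) of the main theorem}
By Theorem \ref{thm:reduce} there is a family over an open subset of $\mA^2$ which is complete over $K_v$ for all $v\notin T$. Lemma \ref{lem:HG} gives the assertion. \qed

\begin{rem}
Allowing finitely many rational families gives no further groups. Suppose that $X_1,\dots,X_r$ together have the Hilbert--Grunwald property. Then some $X_i$ is complete over almost all $K_v$. Otherwise we could choose distinct large primes $v_i$ and prescribe at $v_i$ an extension missed by $X_i$.
\end{rem}

\subsection{Proof of part (1) of the main theorem}
We use the following case of patching over fields \cite[\S5 and Theorem 7.1]{HH}. Let $M$ be a field of characteristic $0$, and let $a_1,\dots,a_J\in\overline M$ define distinct closed points of the $s$-line. Let $U$ be their complement in $\mP^1_M$, and put
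$$F_U=\Frac \cO(U)[[z]],\qquad F_j=\Frac M(a_j)[[z,s-a_j]].$$
Suppose we are given $G$-extensions of $F_U$ and of each $F_j$ that become isomorphic over $M(a_j)((s-a_j))((z))$. Then they all arise by base change from one $G$-extension of $M((z))(s)$.

\smallskip
\noindent{\it Step 1: the patches.}
Apply Proposition \ref{prop:finite} to the families of Corollary \ref{cor:many}. We obtain germs $(C_j,\delta_j)$, $1\le j\le J$, with $\delta_j=(\xi_j,\iota_j)$, such that for almost all $v$
\begin{equation}\label{eq:cover}
H^1(K_v,G)=\{\delta_{j,c}(a): 1\le j\le J,\ c\in C_j(\cO_v),\ a\in K_v^\times\}.
\end{equation}
Each germ belongs to a rational family having a trivial fiber at a $K$-point. Write $K(C_j)=K(t)(\alpha_j)$ and argue as in Lemma \ref{lem:glue}, approximating also the trivial fiber at the place $s'=\infty$. This gives a $G$-extension $E_j$ of $K(t)(s')$ that is trivial over $K(t)((1/s'))$ and becomes $\delta_j(u)$ over $K(C_j)((u))$ under $s'\mapsto\alpha_j+u$.

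\smallskip
\noindent{\it Step 2: patching.}
In a faithful representation of $G$ over $K$, choose a nonempty $G$-stable affine open subset $V$ on which $G$ acts freely, and put $Y_0=V/G$. By Hilbert's Theorem 90, the family $V\to Y_0$ is complete over every overfield of $K$. Put
$$M=K(Y_0)(t),\qquad L=K(V)(t),\qquad L_j=K(V\times C_j),$$
and let $\psi$ be the $G$-extension $L/M$. Choose pairwise nonconjugate primitive elements $a_1,\dots,a_J$ of $L/M$.

Over $F_U$ take $\psi$, and over $F_j$ take the base change of $E_j$ along $s'\mapsto(s-a_j)/z$. Both are trivial over $L((s-a_j))((z))$: the first because this field contains $L$, the second because $1/s'$ is a uniformizer in it. Patching gives a $G$-extension $\mathcal E$ of $M((z))(s)$ with the following properties.
\begin{enumerate}
\item[(i)] Its fiber at some $s_0\in K$ is $\psi$.
\item[(ii)] It becomes $\delta_j(u)$ over $L_j((z))((u))$ under $s\mapsto a_j+z(\alpha_j+u)$.
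\end{enumerate}
For (i), the isomorphism with $\psi$ is defined over $\cO(U)[[z]][1/g]$ for some $g\ne0$, and can be evaluated at a general $s_0\in K$. For (ii), the substitution embeds $L[[z,s-a_j]]$ into $L_j[[z,u]]$. So it extends to $F_j$, and it sends $s'$ to $\alpha_j+u$.

\smallskip
\noindent{\it Step 3: descent to a variety.}
Let $B$ be the spectrum of a sufficiently large finitely generated $K$-subalgebra of $M((z))$. We may assume that there is a smooth morphism $\beta:B\to Y_0\times\mA^1$ inducing the inclusion of $M$, and that $\mathcal E$ comes from a $G$-torsor $X$ over an open subset of $B\times\mA^1$. By (i), we may assume that this subset contains $B\times\{s_0\}$, and that $X$ restricts there to the pullback of $V\to Y_0$. Since $M((z))/M$ is regular, the generic fiber of $\beta$ is geometrically integral, and so is $B$. We may also assume that each
$$W_j=B\times_{Y_0\times\mA^1}(V\times C_j)$$
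is finite \'etale over $B$. Its coordinate ring is a subring of $M((z))\otimes_ML_j=L_j((z))$, and these subrings exhaust $L_j((z))$ as we enlarge the ring of $B$.

The scheme of isomorphisms between $\delta_j(u)$ and $X$ is \'etale over $W_j\times\Gm\times\mA^1$, and by (ii) it has a point over $L_j((z))((u))$. By Lemma \ref{lem:spread}(2), a further enlargement gives:
\begin{enumerate}
\item[(A)] If a point of $W_j(K_v)$ has images $b\in B(K_v)$ and $c\in C_j(K_v)$, then for all $a\in K_v^\times$, the extension $\delta_{j,c}(a)$ is a fiber of $X$ at a $K_v$-point of $\{b\}\times\mA^1$.
\end{enumerate}
Now fix $B$. The generic fiber of $\beta$ has a point over $M((z))$. So Lemma \ref{lem:spread}(2), with $\Omega=M$ and $I=B\times\mA^1$, shows that all $K_v$-points of a dense open subset of $Y_0\times\mA^1$ lift to $B(K_v)$. Since $V\to Y_0$ is complete, we get:
\begin{enumerate}
\item[(B)] For every $v$ and every $\theta\in H^1(K_v,G)$, the open set of those $b\in B(K_v)$ with $X_{(b,s_0)}\cong\theta$ is nonempty.
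\end{enumerate}

\smallskip
\noindent{\it Step 4: descent to a curve.}
Let $Z$ be the disjoint union over $j$ of the pullbacks of $\xi_j$ to $W_j$. Let $r\ge2$ bound $|H^1(K_v,G)|$ for all $v$; such an $r$ exists, as $N^2$ is a bound for $v\nmid N$. Take $T$ as in Lemma \ref{lem:curve}, so large that for $v\notin T$ the equality \eqref{eq:cover} holds and $\xi_{j,c}$ is unramified for all $c\in C_j(\cO_v)$. Apply the lemma to the open sets in (B), and pull $X$ back to $C\times\mA^1$. The resulting family is complete over $K_v$ for $v\in T$.

Let $v\notin T$, and write a given $G$-extension of $K_v$ as $\delta_{j,c}(a)$ with $c\in C_j(\cO_v)$. Put $\rho=\xi_{j,c}$, and let $Z_c$ be the component of ${}^\rho\xi_j$ from Lemma \ref{lem:component}. Since $V\times Z_c$ and the generic fiber of $\beta$ are geometrically integral,
$$B\times_{Y_0\times\mA^1}(V\times Z_c)$$
is a geometrically integral component of ${}^\rho Z$. It therefore has a $K_v$-point whose image $b\in B(K_v)$ comes from $C(K_v)$. The image $c'\in C_j(K_v)$ of this point satisfies $\delta_{j,c'}\cong\delta_{j,c}$. By (A), the given extension is a fiber over $\{b\}\times\mA^1$.

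Thus the family over $C\times\mA^1$ is complete over every $K_v$. Its generic fiber is $K$-regular by Lemma \ref{lem:HG}. \qed

\subsection{Proof of part (3) of the main theorem}
The first assertion is immediate. For the second, say that $G$ has {\it property} (R) if some rational family is complete over every local field prime to $G$. We show that the groups in (a)--(c) have (R), and that (d) and (e) preserve it. Case (a) is clear. Below, $k$ is prime to $G$, and $\rho\in H^1(k,G)$ has pair $(x,y)$ and unramified part $\xi$ as in \eqref{eq:pair}.

\smallskip
\noindent{\it Case (b).}
For $g\in G$, the group $A_g=\langle g\rangle Z(G)$ is abelian and normal. So it defines a subgroup scheme of the automorphism group of any $G$-torsor. Start from the trivial torsor, twist successively by all $A_g$, and then do so a second time. By Lemma \ref{lem:twist}, the fiber $\xi$ appears at the step $A_y$ of the first round, and $\rho$ appears at the step $A_x$ of the second.

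\smallskip
\noindent{\it Case (c).}
Let $A$ be an abelian normal subgroup with $H=G/A$ cyclic of prime power order. The subgroups by which we want to twist are no longer normal, so we first enlarge $G$ to an algebraic group. Take the sequences \eqref{eq:flasque} for $\Gamma=\Gal(K(\mu_N)/K)\times H$, with $\bS'=\bS$. They are $H$-equivariant sequences of $K$-groups. Pushing $G$ out along $A\to\bS$ gives an extension
$$1\to\bS\to\cG\to H\to1,\qquad G\subseteq\cG .$$
If $X\to Y$ is a $\cG$-torsor, then $X\to X/G$ is a $G$-torsor, and $X/G\to Y$ is a torsor under the twist of $\bP$ by $X$. This twist is quasi-trivial, so $X/G$ is rational if $Y$ is. Say that $\rho$ {\it occurs in $X$} if the $\cG$-torsor induced by $\rho$ is a fiber of $X$ at a $k$-point. Then $\rho$ is a fiber of $X\to X/G$. So it suffices to find a $\cG$-torsor over a smooth rational variety in which every $\rho$ occurs.

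List $H=\{h_1,\dots,h_m\}$ by nonincreasing order, so that $h_{i+1}\in\langle h_i\rangle$. As $H$ is abelian, the automorphism group of any $\cG$-torsor is an extension of the constant group $H$ by the twist of $\bS$. We construct torsors $X_i\to Y_i$, starting with the trivial torsor $X_0$ over $\Spec K$, such that $X_{i-1}$ has an automorphism $g_i$ above $h_i$.

Given $X_{i-1}$, put $h=h_i$, and denote the twists of $\bQ$ and $\bS$ over $Y_{i-1}$ by $\tilde\bQ$ and $\tilde\bS$. Pull $X_{i-1}$ back to the rational variety $\tilde\bQ$. There, let $g$ be the product of $g_i$ with the tautological section of $\tilde\bS$. The fixed subgroup $\tilde\bS^h$ is a torus, because the torsion of its character group is $\hat H^{-1}(\langle h\rangle,\hat\bS)=0$. It commutes with $g$ and contains $g^{n}$, where $n$ is the order of $h$. Hence $D=\tilde\bS^h\langle g\rangle$ is a commutative group scheme, \'etale locally isomorphic to $\tilde\bS^h\times\langle h\rangle$. Define $X_i$ by twisting by its $N$-torsion subgroup $D[N]$, which is finite \'etale. Since $g$ centralizes $D[N]$, it gives an automorphism of $X_i$, and a power of it serves as $g_{i+1}$.

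\smallskip
\noindent{\it Claim.} Let $\eta:G_k\to G$ be unramified, and trivial if $k$ is archimedean. Suppose that $\eta$ occurs in $X_{i-1}$, and that its image normalizes $\langle w\rangle$, where $w\in G$ lies above $h=h_i$. Then every twist of $\eta$ by a cocycle in ${}_\eta\langle w\rangle$ occurs in $X_i$.

To see this, work at a point of $Y_{i-1}(k)$ with fiber induced by $\eta$. All the tori there are split by an unramified, hence cyclic, extension. The Galois conjugates of $w$ in ${}_\eta\cG$ are elements of $\langle w\rangle$ above $h$, and $\langle w\rangle\cap\bS\subseteq\bS^h$. So the coset $w\bS^h$ is defined over $k$. It is a torsor under the unramified torus ${}_\eta\bS^h$, given by an unramified cocycle with values in the $N$-torsion. By Lang's theorem and Hensel's lemma it has a $k$-point $g_0$. (If $\eta$ is trivial, take $g_0=w$.) Since $H^1(k,{}_\eta\bS_1)=0$, the map ${}_\eta\bQ(k)\to{}_\eta\bS(k)$ is onto. Hence $g_0$ is the value of $g$ at some $k$-point of $\tilde\bQ$. At that point $D[N]={}_\eta(\bS^h[N]\langle w\rangle)$, which is unramified and contains ${}_\eta\langle w\rangle$. Lemma \ref{lem:twist} proves the claim.

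If $k$ is archimedean, the claim with $\eta=1$ shows that $\rho$ occurs in $X_m$. Otherwise let $\bar x,\bar y$ be the images of $x,y$ in $H$. If $\bar y$ has larger order than $\bar x$, it comes earlier in the list. Applying the claim to $(\eta,w)=(1,y)$ and then to $(\xi,x)$ shows that $\rho$ occurs in $X_m$. In the remaining case $\bar y\in\langle\bar x\rangle$, and we can change the Frobenius lift so that $y\in A$. Since $H^1(k,\bS)=0$, the $\cG$-torsor induced by $\xi$ is then trivial. So $\xi$ occurs in every $X_i$, and the claim applies to $(\xi,x)$.

\smallskip
\noindent{\it Case (d).}
Let $X'\to Y'$ and $X''\to Y''$ establish (R) for $G'$ and $H$. For $G'\times H$ use their product. Let $G=(G')^\Lambda\rtimes H$, where $H$ acts on a nonempty finite set $\Lambda$. Then $G$ acts freely on $(X')^\Lambda\times X''$. We may take $Y'$ open in an affine space. The quotient is then open in a vector bundle over $Y''$, hence rational. The twist of $(X')^\Lambda\times X''$ by $\rho$ is the product of a twist of $X''$ with Weil restrictions $R_{k_i/k}({}^{\rho_i}X')$. Here the finite extensions $k_i/k$ correspond to the orbits of $G_k$ on $\Lambda$, and $\rho_i\in H^1(k_i,G')$. Each factor has a $k$-point, as required.

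\smallskip
\noindent{\it Case (e).}
Let $G=A\rtimes H$. Induce to $G$ a family establishing (R) for $H$, and twist by the normal subgroup $A$. Every $\rho$ is a twist of its projection $\bar\rho:G_k\to H$ by a cocycle in ${}_{\bar\rho}A$. It remains to check that the image of $G_k$ in $\Aut({}_{\bar\rho}\hat A)$ has cyclic Sylow $\ell$-subgroups. If $H$ acts through a group of order prime to $\ell$, this holds because the image of inertia has order prime to $\ell$. If $A$ is cyclic and $\ell$ is odd, the whole automorphism group is cyclic. \qed

\begin{lem}\label{lem:groups}
The class $\cC_K$ contains all metacyclic groups, all solvable groups with abelian Sylow subgroups, and all groups of order dividing $\ell^4$.
\end{lem}
\begin{proof}
Groups of the last kind have an abelian normal subgroup of index at most $\ell$, so (c) applies. For the others we use induction on the order and the following fact. If $A$ is an abelian normal $\ell$-subgroup of $G$, and $G/A$ has a normal subgroup $Q$ of order prime to $\ell$ with $A^Q=1$, then $H^2(G/A,A)=0$, so $A$ has a complement.

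Let $G_1$ be a cyclic normal subgroup with $G/G_1$ cyclic. If $G$ acts on each Sylow $\ell$-subgroup of $G_1$ through an $\ell$-group, then $G$ is nilpotent, and (c) and (d) apply. Otherwise let $A$ be a Sylow $\ell$-subgroup of $G_1$ for which this fails; then $\ell$ is odd. The preimage $Q\le G/A$ of the prime-to-$\ell$ part of $G/G_1$ acts nontrivially on $A$, and hence $A^Q=1$. So (e) applies.

Finally, let $G$ be solvable and nonabelian, with abelian Sylow subgroups. Let $G_1$ be the last nonabelian term of its derived series, $A\ne1$ a Sylow $\ell$-subgroup of $[G_1,G_1]$, and $Q\le G_1/A$ the preimage of the prime-to-$\ell$ part of $G_1/[G_1,G_1]$. The Sylow $\ell$-subgroups of $G$ centralize $A$. Thus $G$ acts on $A$ through a group of order prime to $\ell$, and $A^Q\subseteq Z(G_1)\cap[G_1,G_1]$. This intersection is trivial, by the transfer to the abelian Sylow subgroups of $G_1$. Again (e) applies.
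\end{proof}

\subsection{Some strengthenings}
In \cite[\S4.4]{KN} the construction is shown to work over each finite extension of $K$, outside a set of primes depending on that extension. Only wild ramification needs to be excluded.

\begin{thm}\label{thm:uniform}
For every finite group $G$ there is a $\mQ$-regular $G$-extension $E/F$, with $F$ of transcendence degree $2$ over $\mQ$, that specializes to every tame $G$-extension of every finite extension of $\mQ_p$, for every $p$. If $G$ has a generic extension over $K$, then some $G$-extension of $K(s,t)$ has this property for all such fields containing $K$.
\end{thm}
\begin{proof}
We first find finitely many monic $P\in\Z[t][X]$ of degree $N$ such that, for every finite field $\mF_q$, some $P(t_0,X)$ with $t_0\in\mF_q$ is irreducible. The group $\Z/N$ is a regular Galois group over every field \cite[Proposition 16.3.5]{FJ}. By Weil's estimate, a polynomial defining a regular $\Z/N$-extension of $\mQ(t)$ works for all large $q$ outside finitely many characteristics. In each excluded characteristic $p$, a lift of a polynomial defining a regular $\Z/N$-extension of $\mF_p(t)$ works for all large $q$. Finitely many fields $\mF_q=\mF_p[t_0]$ remain. For each, express the coefficients of an irreducible polynomial of degree $N$ as polynomials in $t_0$, and lift.

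The orderings of the roots of $P$ form an $S_N$-torsor over an open subset of $\mA^1_K$. Dividing by an $N$-cycle gives a $\Z/N$-torsor over a smooth affine curve $B_P$, possibly disconnected. All $N$-cycles are conjugate. So over every nonarchimedean local field, one of these torsors has the unramified fiber with Frobenius $1\in\Z/N$. For $y\in G$, let $\xi$ be the $G$-torsor over $B_P$ induced by $1\mapsto y$. The finite \'etale $B_P$-scheme $\Hom(\mu_N,\Aut(\xi))$ carries a tautological datum. As $P$ and $y$ vary, its components give finitely many germs $(C,\delta)$. By Section \ref{sec:data}, every tame $G$-extension of a nonarchimedean local field is $\delta_c(\pi)$ for one of them.

Every germ belongs to a generic extension, so Lemma \ref{lem:glue} and Corollary \ref{cor:germ} give the second assertion. For the first, embed $G$ in $S_n$, and let $X$ be the resulting family for $S_n$ over $\mQ$. It is geometrically integral by Lemma \ref{lem:HG}. For every tame $\rho:G_k\to G\le S_n$, the twist ${}^\rho X$ has a $k$-point. So $X\to X/G$ is as required.
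\end{proof}

Finally, \cite[\S4.5]{KN} asks whether finitely many extensions of $K(s,t)$ can specialize to all local $G$-extensions. For \'etale algebras, without a regularity requirement, the answer is as follows.

\begin{cor}
For every $G$ there are finitely many $G$-extensions of $K(s,t)$ which together specialize to all $G$-extensions of $K_v$ for $v\nmid|G|$, and to all completions of $G$-extensions of $K$ at the remaining places. No other local extension is a specialization of a $G$-extension of $K(s,t)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:reduce} to the families of Corollary \ref{cor:many}. For the remaining places, add finitely many constant families. The last assertion follows from weak approximation.
\end{proof}

\end{document}
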